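\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[A Universal Bound on the Level]{A Universal Bound on the Level of Mock Theta Functions in Quantum $K$-theory}
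\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruan and Zhang found mock theta functions among the $I$-functions of quantum $K$-theory with level structure. We show that, apart from Appell sums, mock modularity is confined to small levels. If a basic hypergeometric series with $r$ upper parameters, $s$ lower parameters and level $l$ is mock modular together with its shifts, then either its parameters cancel or $\sqrt l+\sqrt{|l+r-s|}\le4\sqrt2$. The constant is absolute and within a factor of two of the best possible. For the point and the projective line, the levels that occur are exactly $1$ and $2$. For every toric variety, we determine all such specializations of the $I$-function at large level. We also obtain a bound for Nahm sums that does not depend on the rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
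The mirrors of toric varieties in the quantum $K$-theory of Givental and Lee \cite{Giv,Lee} are $q$-hypergeometric series. Ruan and Zhang \cite{RZ} added an integer parameter to the theory, the \emph{level} $l$, by twisting with a power of a determinant line bundle. On the mirror side, the level multiplies the term of degree $n$ by a Gaussian $q^{ln(n-1)/2}$. They observed that suitable specializations of the resulting $I$-functions are Ramanujan's mock theta functions of orders 3, 5 and 7. This led them to ask whether quantum $K$-theory with level structure is the geometric source of mock modular forms.

Every basic hypergeometric series is an $I$-function \cite[Proposition 1.7]{RZ}. Their question therefore contains an older one: which $q$-hypergeometric series are modular or mock modular? The known obstructions come from asymptotics at roots of unity, as in Ramanujan's last letter. By this method Zagier \cite{Za} classified the modular Nahm sums of rank one. Calegari, Garoufalidis and Zagier \cite{CGZ} proved that a modular Nahm sum gives a torsion element of the Bloch group. After work of Vlasenko and Zwegers \cite{VZ}, Hakimoglu-Brown \cite{HB} recently classified the modular Nahm sums of rank two. These results concern Nahm sums that are modular in the strict sense. To our knowledge, no bound on the level was known that allows arbitrarily many Pochhammer symbols, or mock modular forms of arbitrary depth. We prove such a bound here.

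Our guide is Dehn surgery. For the $q$-series attached to knot complements, surgery inserts a Gaussian \cite{GM}. The growth of such series in non-radial directions is governed by hyperbolic volume \cite{GZ,Wh}. Thurston \cite{Th} proved that all but finitely many fillings of a one-cusped hyperbolic manifold are hyperbolic, and Hodgson and Kerckhoff \cite{HK1,HK2} made the bound independent of the manifold. The theorems below are analogues of these two results, with the level as the filling coefficient and mock modularity in the role of an exceptional filling. The proofs use no topology.

\subsection{Mock theta functions and the size of the level}
Put $\e(z)=e^{2\pi iz}$, and let $q^x=\e(x\tau)$ with $\tau$ in the upper half plane. A \emph{torsion parameter} is a root of unity times a rational power of $q$. The specializations that produce mock theta functions in \cite{RZ} are of this kind.

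The \emph{shifts} of a specialized $I$-function are obtained by multiplying the Novikov variables by integral powers of $q$. Up to a monomial factor, a shift inserts a line bundle, so the shifts span the specialized $q$-difference module of the target. They are also the classical companions of a $q$-series. The two Rogers--Ramanujan series are shifts of one another, and the three mock theta functions of order 7 are combinations of three consecutive shifts.

We use a single property of mock modular forms. They are \emph{tame}, which means that they grow subexponentially along curves that approach a rational point tangentially (Definition \ref{deftame}). Modular forms, mixed mock modular forms of any depth, false theta functions, and polynomials in all of these are tame.

Let $l\ge1$ and $r,s\ge0$ be integers. Let $\lambda_i,\mu_j,Q$ be torsion parameters such that none of the Pochhammer symbols in
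\begin{equation}\label{basic}
F_m=\sum_{n\ge0}\frac{(\mu_1;q)_n\cdots(\mu_r;q)_n}{(\lambda_1;q)_n\cdots(\lambda_s;q)_n}\,q^{ln(n-1)/2}\,(q^mQ)^n,\qquad m\in\Z,
\end{equation}
vanishes identically. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $F_m$ is tame for all sufficiently negative $m$. Then either $r=s$ and, after reordering, $\mu_i/\lambda_i\in q^{\Z}$ for all $i$, or
\[
\sqrt l+\sqrt{|l+r-s|}\le4\sqrt2.
\]
\end{theorem}

In the first case the Pochhammer symbols cancel, and $F_m$ is a partial Appell sum, which is tame at every level. In the second case $l\le32$ and $|r-s|\le32$. For example, a weighted projective space $\mathbb P(a_1,\dots,a_k)$ has $r=0$ and $s=\sum a_i^2$. So only finitely many pairs of a weighted projective space and a positive level satisfy the hypothesis, whatever the specialization.

The hypothesis holds as soon as $\max(s,l+r)$ consecutive shifts are tame, and it holds for the mock theta functions found in \cite{RZ}. A series of Rogers satisfies it with $\sqrt l+\sqrt{|l+r-s|}=2\sqrt2$. See Example \ref{examples} for these facts. Some hypothesis on the shifts is necessary, because the substitution $q\mapsto q^k$ multiplies $l$, $r$ and $s$ by $k$.

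For the two simplest targets the method gives the exact answer.

\begin{theorem}\label{small}
Let the target be the point or $\mathbb P^1$, so that $r=0$ and $s=1$ or $2$ in \eqref{basic}. There is a torsion specialization of level $l\geq1$ with all shifts tame if and only if $l=1$ or $l=2$.
\end{theorem}

The next theorem settles the question of Ruan and Zhang for all toric varieties at large level. Let $X$ be a toric variety, presented as a quotient of a vector space by a torus. Let $R$ be a representation of the torus with finite kernel, and let $I^{R,l}$ be the equivariant $I$-function of level $l$. Admissible specializations and the combinatorial condition of being balanced are defined in Section \ref{secfam}.

\begin{theorem}\label{toric}
There is an integer $l_0$, depending only on the presentation of $X$ and on $R$, with the following property. For $l>l_0$ and any admissible specialization of $I^{R,l}$, the following are equivalent.
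\begin{enumerate}
\item All shifts are tame.
\item The specialization is balanced.
\item The specialization is a partial Appell sum.
\end{enumerate}
If $X$ is projective, these conditions never hold.
\end{theorem}

When the charges are primitive, being balanced means that the coordinates come in pairs with opposite charges and with equivariant parameters that are inverse modulo $q^\Z$. The resolved conifold is the first example.

For a large class of multiple sums the bound is again absolute. The function $\kappa$ in the next theorem is the effective level \eqref{kappa}.

\begin{theorem}\label{multi}
Consider a positive Eulerian family of any rank (Definition \ref{deffam}) that is not balanced and has all shifts tame. If $B_1$ is a positive definite matrix with $\kappa(v)\ge B_1(v,v)$ for all $v$, then
\[
\tr B_1^{-1}\ge\tfrac18.
\]
\end{theorem}

\begin{theorem}\label{nahm}
Let $B$ be a positive definite symmetric $d\times d$ matrix with nonnegative integer entries, and let $a\in\Q^d$. Suppose that the Nahm sums
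\[
\sum_{\beta\in\Z_{\ge0}^d}\frac{q^{B(\beta,\beta)/2+\langle a+m,\beta\rangle}}{(q;q)_{\beta_1}\cdots(q;q)_{\beta_d}},\qquad m\in\Z^d,
\]
are tame. Then the smallest eigenvalue of $B$ is less than $7.2$.
\end{theorem}

\begin{remark}
We do not list the mock modular specializations at the small levels that remain, and we do not treat nonabelian quotients. Our theorems also make no claim about a single series whose shifts are not tame.
\end{remark}

\subsection{Plan of the paper}
Section \ref{secfam} sets up the series and the notion of tameness. In Section \ref{secvol}, we attach a number $V$ to each cusp. We show that $V\ge\pi/4$ at some cusp unless the series is balanced, and that the same number $V$ bounds the solutions of the Bethe equations. In Section \ref{secgrowth}, we estimate distant shifts from above by a maximum principle and from below by Fourier inversion. In Section \ref{secproofs}, we compare the two estimates and deduce the theorems.

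\section{$I$-functions and their shifts}\label{secfam}
In this section, we first define a class of series that contains the specialized toric $I$-functions. We then discuss tameness and the balanced case.

\subsection{Eulerian families}
The \emph{class} of a torsion parameter $\lambda=\e(\alpha+\eta\tau)$ is $[\lambda]=(\alpha,\eta)\in(\Q/\Z)^2$. For $n<0$ we put $(\lambda;q)_n=1/(\lambda q^n;q)_{-n}$. For all $n\in\Z$ and $a\ge1$ we have
\begin{align}
(\lambda q;q)_{-n}&=(-\lambda)^{-n}q^{n(n-1)/2}/(\lambda^{-1};q)_n,\label{reflect}\\
(\lambda q;q)_{an}&=\prod_{j=0}^{a-1}\ \prod_{\mu^a=\lambda q^{-j}}(\mu q;q)_n.\label{split}
\end{align}

\begin{definition}\label{deffam}
An \emph{Eulerian family} of rank $d$ is given by
\begin{itemize}
\item a symmetric integer $d\times d$ matrix $B$,
\item nonzero integral linear forms $\rho_1,\dots,\rho_N$ on $\R^d$, called the charges, and signs $\varepsilon_1,\dots,\varepsilon_N$,
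\item a set $\cP=\{\beta\in\Z^d:\pi_j(\beta)\ge b_j\text{ for all }j\}$, defined by finitely many integral inequalities, such that the cone $\cC=\{v\in\R^d:\pi_j(v)\ge0\text{ for all }j\}$ has nonempty interior,
\item torsion parameters $\lambda_1,\dots,\lambda_N$ and $Q=(Q_1,\dots,Q_d)$.
\end{itemize}
Its terms and shifts are
\[
t_\beta=Q^\beta q^{B(\beta,\beta)/2}\prod_{i=1}^N(\lambda_iq;q)_{\rho_i(\beta)}^{-\varepsilon_i},\qquad
F_m=\sum_{\beta\in\cP}t_\beta\,q^{\langle m,\beta\rangle}\quad(m\in\Z^d).
\]
We put $t_\beta=0$ for $\beta\notin\cP$. We require that no binomial occurring in $t_\beta$, $\beta\in\cP$, vanishes identically. We also require that the \emph{effective level}
\begin{equation}\label{kappa}
\kappa(v)=B(v,v)-\sum_{\rho_i(v)<0}\varepsilon_i\,\rho_i(v)^2
\end{equation}
is positive on $\cC\setminus\{0\}$. The family is \emph{positive} if $\cP=\Z_{\ge0}^d$ and the entries of $B$ and of the $\rho_i$ are nonnegative.
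\end{definition}

By \eqref{reflect}, the order of $t_\beta$ in $q$ is $\kappa(\beta)/2+O(|\beta|)$, and each $F_m$ is holomorphic on the upper half plane. The series \eqref{basic} form a positive family of rank one, with $\kappa(1)=l$ and $\kappa(-1)=l+r-s$.

\begin{example}\label{extoric}
Let $X$ be a toric variety with charges $\rho_i$, and let $R$ be a sum of characters $R_j$. The equivariant $I$-function of level $l$ is
\[
I^{R,l}=\sum_\beta Q^\beta\prod_j\Big(\mathcal R_j^{-R_j(\beta)}q^{R_j(\beta)(R_j(\beta)+1)/2}\Big)^l\prod_i\frac1{(U_iq;q)_{\rho_i(\beta)}};
\]
see \cite[Theorem 1.1 and Proposition 5.1]{RZ}. Here $\beta$ runs over the lattice points of the cone of effective curves, and $\mathcal R_j$ and $U_i$ are equivariant line bundles. A torsion specialization replaces these line bundles and the Novikov variables by torsion parameters.

If $U_i$ becomes $q^k$ with $k\in\Z_{\ge0}$, the terms with $\rho_i(\beta)<-k$ vanish. The remaining terms are indexed by a set $\cP$ as above, and only finitely many cones $\cC$ can occur. We call the specialization \emph{admissible} if no denominator vanishes identically and $\cC$ has nonempty interior. Since $R$ has finite kernel, the form $B_R(v,v)=\sum_jR_j(v)^2$ is positive definite. Hence for large $l$, every admissible specialization is an Eulerian family with $B=lB_R$.
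\end{example}

\subsection{Tame functions}

\begin{definition}\label{deftame}
A function $F$ on the upper half plane is \emph{tame} if, for every $\xi\in\Q$,
\[
\log^+|F(\xi+h+ih')|=o(1/|h|)
\]
as $h\to0$ through real values, uniformly for $h^2\le h'\le|h|^{3/2}$. We allow poles away from these regions.
\end{definition}

\begin{lemma}\label{tame}
Tame functions form an algebra. It contains
\begin{enumerate}
\item the rational functions of $q^{1/n}$, for every $n\geq1$;
\item the functions bounded by a power of $1/\im\tau$ as $\im\tau\to0$;
\item the continuous functions $g$ such that, for some $k\in\R$, the function $(\im\tau)^{k/2}|g|$ is invariant under a subgroup of finite index in $\mathrm{SL}_2(\Z)$ and grows at most exponentially at the cusps.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (3) needs an argument. Let $\xi$ have denominator $c$, and let $\gamma\in\mathrm{SL}_2(\Z)$ send $\xi$ to $\infty$. Then $\im\gamma\tau=\im\tau/(c^2|\tau-\xi|^2)$ lies between $1/(2c^2)$ and $|h|^{-1/2}$ in the region considered. Hence $\log^+|g|=O(|h|^{-1/2})$.
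\end{proof}

Weakly holomorphic modular forms are of type (3). False and indefinite theta series have polynomially bounded coefficients, so they are of type (2). By \cite{Zw}, a mock theta function is, up to a power of $q$, the difference of its completion, of type (3), and a nonholomorphic Eichler integral, of type (2). A mixed mock modular form of higher depth, with holomorphic shadows, differs from its completion by iterated Eichler integrals times forms of lower depth. It is therefore tame by induction.

\begin{example}\label{examples}
Write $S^kF_m$ for $F_{m+k}$. Comparing consecutive terms of \eqref{basic} gives
\begin{equation}\label{rec}
\prod_{i=1}^s(1-\lambda_iq^{-1}S)F_m-q^mQ\cdot S^l\prod_{j=1}^r(1-\mu_jS)F_m=\prod_{i=1}^s(1-\lambda_iq^{-1}).
\end{equation}
The coefficient of $F_m$ is $1$. So if $\max(s,l+r)$ consecutive shifts are tame, then so are all lower shifts. If $s\ne l+r$, the top coefficient is a monomial, and then all shifts are tame. After a change of base, this applies to the following series.
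\begin{enumerate}
\item The functions of order 3 in \cite[Proposition 1.3]{RZ} have $(l,r,s)=(1,0,1)$, so one shift suffices. Those in \cite[Proposition 1.4]{RZ} have $(l,r,s)=(2,0,2)$ and $Q=\lambda_1\lambda_2/q$. For them, \eqref{rec} at $m=-1$ expresses $F_{-1}$ through $F_0$.
\item The Rogers--Ramanujan series have $(l,r,s)=(2,0,1)$, and so do the functions of order 5 in \cite[Proposition 1.3]{RZ}. Up to additive constants, each of these series and its classical companion are consecutive shifts.
\item The series $F_m=\sum q^{n^2+mn}/(q^{n+1};q)_n$ has $(l,r,s)=(2,0,3)$. The three functions of order 7 are $F_0$, $F_0+F_1-2$ and $F_{-1}+F_0-2$.
\item The series $F_m=\sum q^{n^2+mn}/(q;q)_{2n}$ has $(l,r,s)=(2,0,4)$. By identities of Rogers \cite[(79), (99), (96), (94)]{Sl}, the functions $F_0$, $F_1$, $F_0-F_2$ and $F_{-1}-F_1$ are modular up to powers of $q$.
\end{enumerate}
\end{example}

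\subsection{Balanced families}
Choose one primitive integral form $\rho$ on each line that contains a charge. For the charges on that line, write $\rho_i=n_i\rho$. We define a divisor on $(\Q/\Z)^2$ by
\[
D_\rho=\sum_{\rho_i\in\Z\rho}\varepsilon_i\sgn(n_i)\sum_{n_ix=[\lambda_i]}[x].
\]

\begin{definition}
An Eulerian family is \emph{balanced} if $D_\rho=0$ for all $\rho$. It is a \emph{partial Appell sum} if its terms on $\cP$ have the form
\[
t_\beta=C(q)\,Q'^{\beta}q^{B'(\beta,\beta)/2}\prod_k\big(1-\mu_kq^{\rho'_k(\beta)}\big)^{\pm1}.
\]
Here $C$ is a rational function of some $q^{1/n}$, the $Q'$ and $\mu_k$ are torsion parameters, $B'$ and the $\rho'_k$ are integral, and the product is over a fixed finite set.
\end{definition}

\begin{lemma}\label{balanced}
A balanced family is a partial Appell sum. All shifts of a partial Appell sum are tame.
\end{lemma}

\begin{proof}
Use \eqref{reflect} and \eqref{split} to write $t_\beta$ in terms of symbols $(\mu q;q)_{\rho(\beta)}$ with the chosen primitive $\rho$. The total exponent of those with $[\mu]=x$ is $-D_\rho(x)$. If the family is balanced, the symbols pair off into quotients
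\[
(\mu q^{k+1};q)_n/(\mu q;q)_n=(\mu q^{n+1};q)_k/(\mu q;q)_k
\]
with $k$ fixed. This proves the first statement.

For the second, write each binomial as a monomial times $1-\zeta q^x$ with $x\ge0$. The roots of unity $\zeta$ lie in a finite set and the exponents $x$ have bounded denominator. So for $\im\tau\le1$, the modulus of each nonzero factor $1-\zeta q^x$ lies between a constant times $\im\tau$ and $2$. Thus
\[
|t_\beta|\le C_1(\im\tau)^{-C_1}|q|^{\kappa(\beta)/2-C_1|\beta|},
\]
and $F_m$ is bounded by a power of $1/\im\tau$.
\end{proof}

\section{The volume at a cusp}\label{secvol}
In this section, we introduce the number $V$, which plays the part of hyperbolic volume. We bound it from below, and then use it to locate the solutions of the Bethe equations.

\subsection{An absolute lower bound}
Fix an Eulerian family and a cusp $\xi=b/c$, in lowest terms with $c>0$. Let $\omega_i$ be the value of $\lambda_i^c$ at $\tau=\xi$. If $[\lambda_i]=(\alpha_i,\eta_i)$, then $\omega_i=\e(c\alpha_i+b\eta_i)$. For $\theta\in\R^d$ we define
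\[
f(\theta)=\sum_{i=1}^N\varepsilon_i\im\Li_2\big(\omega_ie^{i\rho_i(\theta)}\big),\qquad V=\tfrac12(\max f-\min f).
\]
The odd function $\im\Li_2(e^{it})$ has maximum $G=1.01494\ldots$, attained at $t=\pi/3$. In particular $V\le NG$.

For a divisor $D$ on $(\Q/\Z)^2$ and $w\in\Z^2$, put $\widehat D(w)=\sum_xD(x)\e(\langle w,x\rangle)$.

\begin{lemma}\label{arith}
Let $D\ne0$ be a divisor with integer coefficients. There are coprime integers $c>0$ and $b$, and an integer $k\ge1$, such that $|\widehat D(kc,kb)|\ge k^2$.
\end{lemma}

\begin{proof}
Let $D$ be supported on the $n$-torsion points, so that $\widehat D$ is a function on $(\Z/n)^2$. Choose $w$ with $\widehat D(w)\ne0$ and $k=\gcd(w_1,w_2,n)$ as small as possible. We claim that $\widehat D(w)/k^2$ is an algebraic integer.

Let $p^a$ be the exact power of a prime $p$ dividing $k$. Write $w=(w_p,w')$ according to the $p$-part and the prime-to-$p$ part of $\Z/n$. With $w'$ fixed, the function $v\mapsto\widehat D(v,w')$ is the Fourier transform of a function $D'$ on the $p$-power torsion points whose values are algebraic integers. By the minimality of $k$, this transform vanishes unless $p^a$ divides $v$. Hence $D'$ is invariant under translation by the $p^{2a}$ points killed by $p^a$. So is the character defined by $w_p$. It follows that $p^{2a}$ divides $\widehat D(w)$, which proves the claim.

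A nonzero algebraic integer has a conjugate of modulus at least $1$. So $|\widehat D(jw)|\ge k^2$ for some $j$ prime to $n$. Finally, $jw$ is $k$ times a primitive vector modulo $n/k$, and such a vector lifts to a coprime pair $(c,b)$ with $c>0$.
\end{proof}

\begin{proposition}\label{volume}
If the family is not balanced, then $V\ge\pi/4$ at some cusp.
\end{proposition}

\begin{proof}
The Fourier transform of $\sum_{n_ix=[\lambda_i]}[x]$ at $(kc,kb)$ is $n_i^2\omega_i^{k/n_i}$ if $n_i$ divides $k$, and is zero otherwise. Expanding the dilogarithms, we find
\[
f(\theta)=\sum_\rho\sum_{k\ge1}k^{-2}\im\big(\widehat D_\rho(kc,kb)\,e^{ik\rho(\theta)}\big).
\]
Thus the coefficient of $e^{ik\rho(\theta)}$ in $f$ has modulus $|\widehat D_\rho(kc,kb)|/(2k^2)$. On the other hand, $f$ differs from a constant by at most $V$, and $|\cos|$ has mean $2/\pi$. So this modulus is at most $2V/\pi$. Now apply Lemma \ref{arith} to a nonzero $D_\rho$.
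\end{proof}

\subsection{The Bethe equations}
For $\gamma\in\Z^d$, let $\zeta_\gamma$ be the value of $Q^{c\gamma}q^{c^2B(\gamma,\gamma)/2}$ at $\tau=\xi$. It has modulus $1$. We define a rational function of $Y=(Y_1,\dots,Y_d)$ by
\[
\Psi_\gamma(Y)=\zeta_\gamma\,Y^{B\gamma}\prod_{i=1}^N(1-\omega_iY^{\rho_i})^{-\varepsilon_i\rho_i(\gamma)}.
\]
Fix a sign $\sigma=\pm1$. For $\varphi\in\R^d$, the \emph{Bethe equations} are $\Psi_\gamma(Y)=\e(-\sigma\langle\varphi,\gamma\rangle)$. They are the limits at $\xi$ of the $q$-difference equations of the family. For $u\in\R^d$, let $T_u$ be the torus defined by $|Y_j|=e^{-u_j}$.

\begin{definition}
A pair $(\varphi,u)\in\R^d\times\R^d$ is \emph{regular} if there is a $\gamma\in\Z^d$ such that
\begin{enumerate}
\item each of the forms $\rho_i,\pi_j$ that vanishes at $u$ also vanishes at $\gamma$;
\item the equation $\Psi_\gamma(Y)=\e(-\sigma\langle\varphi,\gamma\rangle)$ has no solution on $T_u$.
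\end{enumerate}
\end{definition}

The next proposition is the reason that our bounds do not depend on the number of Pochhammer symbols.

\begin{proposition}\label{bethe}
If $|\kappa(u)|>2V/\pi$, then $(\varphi,u)$ is regular for every $\varphi$.
\end{proposition}

\begin{proof}
The real vectors $\gamma$ satisfying (1) form a rational subspace $E$ that contains $u$. For $\gamma\in E$ and $Y\in T_u$, put
\[
\Lambda(\gamma,Y)=-B(\gamma,u)-\sum_{\rho_i(u)\ne0}\varepsilon_i\rho_i(\gamma)\log|1-\omega_iY^{\rho_i}|.
\]
This is linear in $\gamma$ and continuous in $Y$. It equals $\log|\Psi_\gamma(Y)|$ for integral $\gamma$. It suffices to show that $\Lambda(u,\cdot)$ has no zero on $T_u$. Indeed, the same then holds for a rational point of $E$ near $u$, and for an integral multiple of that point.

Write $Y=e^{i\theta-u}$ and $s_i=\sgn\rho_i(u)$. By \eqref{kappa},
\[
\Lambda(u,Y)+\kappa(u)=-\sum_{\rho_i(u)\ne0}\varepsilon_i\rho_i(u)\log\big|1-(\omega_iY^{\rho_i})^{s_i}\big|.
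\]
The right side is $\im g'(i)$, where
\[
g(t)=\sum_{\rho_k(u)\ne0}\varepsilon_ks_k\Li_2\Big(\big(\omega_ke^{i\rho_k(\theta+tu)}\big)^{s_k}\Big).
\]
The function $g$ is bounded and holomorphic for $\im t>0$, and continuous up to the real line. For real $t$, the difference $\im g(t)-f(\theta+tu)$ is constant. So $\im g(t)$ stays within $V$ of a constant $g_0$. Differentiating the Poisson integral gives
\[
|\im g'(i)|=\bigg|\frac1\pi\int_\R\frac{2t}{(1+t^2)^2}\big(\im g(t)-g_0\big)\,dt\bigg|\le\frac{2V}\pi<|\kappa(u)|.\qedhere
\]
\end{proof}

\section{Growth of the shifts}\label{secgrowth}
In this section, we let $\tau$ approach the cusp tangentially, at distance about $1/L$, and we study $F_m$ for $m$ of size $L$. We first estimate the individual terms. Then we prove an upper bound, which uses tameness, and a lower bound, which does not.

\begin{convention}\label{conv}
Put $f_\sigma(v)=\sigma\big(f(2\pi\sigma v)-f(0)\big)$ and $M=\max f_\sigma$. The function $f_\sigma$ is $\Z^d$-periodic. We choose the sign $\sigma$ so that $M\ge V$. Let $y_0\ge1$ be a constant, and let $L\to\infty$ through the integers with $bL+\sigma\equiv0\pmod c$. We set
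\[
y=y_0\log L,\qquad\tau=\frac bc+\frac\sigma{cL}+\frac{iy}{L^2},\qquad z=c\tau-b=\frac\sigma L+\frac{icy}{L^2}.
\]
A tame function is bounded by $e^{o(L)}$ along this sequence. Implied constants may depend on the family and the cusp, but not on $y_0$. We always take $L$ large in terms of $y_0$.
\end{convention}

\subsection{The size of the terms}

\begin{lemma}\label{terms}
Let $\beta\in\cP$ and $v=\beta/L$. There is a constant $C_0$, depending only on the charges, such that
\begin{equation}\label{crude}
\Big|\log|t_\beta|-\frac L{2\pi c}f_\sigma(v)+\pi y\,\kappa(v)\Big|\le(1+|v|)\big(C_0y+O(\log L)\big).
\end{equation}
For a positive family, put $\Phi(Y)=\sum_i\varepsilon_i\big(\Li_2(\omega_iY^{\rho_i})-\Li_2(\omega_i)\big)$ and $Y_j=\e(z\beta_j)$. Then
\begin{equation}\label{fine}
\log|t_\beta|=\frac{\sigma L}{2\pi c}\im\Phi(Y)-\frac y{2\pi}\re\Phi(Y)-\pi yB(v,v)+O\big((1+|v|)\log L\big).
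\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\e(\alpha+\eta\tau)$ and $\omega=\e(c\alpha+b\eta)$. Let $n\ge0$ be such that $(\lambda q;q)_n$ is not identically zero. We have $\lambda q^j=\chi_j\,\e((j+\eta)z/c)$, where $\chi_j$ depends only on $j$ modulo $c$ and runs over the $c$-th roots of $\omega$.

For $t\ge1$, the point $\chi_j\e(tz/c)$ stays at distance at least $L^{-2}$ from the unit circle, and it turns once when $t$ increases by $cL$. So on any interval of length $L$, both the size and the total variation of $\log|1-\chi_j\e(tz/c)|$ are $O(\log L)$. The finitely many factors with $j+\eta<1$ contribute $O(\log L)$ as well. Comparing the sum over each residue class of $j$ with an integral, we get
\[
\log|(\lambda q;q)_n|=\frac1c\int_0^n\log|1-\omega\,\e(zt)|\,dt+O\big((1+n/L)\log L\big).
\]
The integral is $\re\big(\Delta/(2\pi iz)\big)$ with $\Delta=\Li_2(\omega)-\Li_2(\omega\,\e(zn))$. Since $1/(2\pi iz)=-i\sigma L/(2\pi)-cy/(2\pi)+o(1)$, this gives
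\[
\log|(\lambda q;q)_n|=\frac{\sigma L}{2\pi c}\im\Delta-\frac y{2\pi}\re\Delta+O\big((1+n/L)\log L\big).
\]
Together with $|q|=e^{-2\pi y/L^2}$, this proves \eqref{fine}.

For \eqref{crude}, note that $\re\Delta$ is bounded by an absolute constant. Also, the derivative of $\im\Li_2(e^{i\theta-x})$ in $x>0$ is $\arg(1-e^{i\theta-x})$, which is at most $\pi/2$ in modulus. So replacing $\e(zn)$ by $\e(\sigma n/L)$ changes the first term by at most $\pi yn/(2L)$. Negative $n$ are handled by \eqref{reflect}, whose Gaussian factor accounts for the difference between $B$ and $\kappa$.
\end{proof}

The set $\cP$ lies within a bounded distance of $\cC$, where $\kappa$ is positive. So there is a $c_1>0$ such that
\begin{equation}\label{apriori}
\log|t_\beta|\le\frac{LM}{2\pi c}-c_1y|v|^2+O(y)\qquad(\beta\in\cP).
\end{equation}
Summing over $\beta$, we see that $|F_m|\le e^{O(L)}$ for $|m|\le L^{4/3}$.

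\subsection{The upper bound}

\begin{definition}
A \emph{weight} is a function $H$ of one of the following two kinds.
\begin{enumerate}
\item[(a)] $H$ is defined on $\R^d$ and positively homogeneous of degree one. It is positive and $C^1$ away from $0$. The pair $(\varphi,-\nabla H(\varphi'))$ is regular for all $\varphi$ and all $\varphi'\ne0$.
\item[(b)] $d=1$, and $H$ is a $C^1$ function on $(-\infty,0]$ or on $[0,\infty)$. It satisfies $H(0)=0$ and $H(\varphi)\ge\delta|\varphi|$ for some $\delta>0$. The pair $(\varphi,-H'(\varphi))$ is regular for all $\varphi$ in the domain.
\end{enumerate}
\end{definition}

The following argument combines exponential weights, as in Combes--Thomas \cite{CT}, with relations that have a dominant monomial, as in Bieri--Strebel \cite{BS}.

\begin{proposition}\label{upper}
Let $H$ be a weight, and suppose that $F_m$ is tame for all lattice points $m$ in its domain. Then
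\[
\log|F_m|\le\frac LcH(m/L)+o(L),
\]
uniformly for $m$ in the domain with $|m|\le L^{4/3}$.
\end{proposition}

\begin{proof}
Let $m_L$ maximize $|F_m|\exp(-LH(m/L)/c)$ in this range. Suppose that, along a subsequence, the maximum is at least $e^{\epsilon L}$ with $\epsilon>0$. Then $m_L=O(L)$, because $|F_m|\le e^{O(L)}$. Also $|m_L|\to\infty$, by tameness. After passing to a further subsequence, we have $m_L/L\to\varphi$ and $\nabla H(m_L/L)\to-u$ for a regular pair $(\varphi,u)$. Maximality gives
\begin{equation}\label{ratio}
\limsup_L|F_{m_L+k}/F_{m_L}|\le e^{-\langle k,u\rangle/c}\qquad\text{for each }k\in\Z^d.
\end{equation}

Let $\gamma$ be as in the definition of regularity, and put $X=q^\beta$. If $\beta$ and $\beta+c\gamma$ both lie in $\cP$, then
\[
\frac{t_{\beta+c\gamma}}{t_\beta}=Q^{c\gamma}q^{c^2B(\gamma,\gamma)/2}X^{cB\gamma}\prod_i(\lambda_iqX^{\rho_i};q)_{c\rho_i(\gamma)}^{-\varepsilon_i}.
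\]
Write the right side as $A_1(X)/A_2(X)$, where $A_2$ is the product of the binomials in the denominator. If exactly one of $\beta$ and $\beta+c\gamma$ lies in $\cP$, then $|\pi_j(\beta)-b_j|\le c|\pi_j(\gamma)|$ for some $j$ with $\pi_j(\gamma)\ne0$. We therefore multiply both $A_1$ and $A_2$ by all the binomials $1-q^{-n}X^{\pi_j}$ with $\pi_j(\gamma)\ne0$ and $|n-b_j|\le c|\pi_j(\gamma)|$. After this change,
\begin{equation}\label{termrel}
A_2(q^\beta)\,t_{\beta+c\gamma}=A_1(q^\beta)\,t_\beta\qquad\text{for all }\beta\in\Z^d.
\end{equation}

Consider the values of $A_1$ and $A_2$ at $\tau=\xi$. Their ratio is $\Psi_\gamma(X^c)$. By condition (1), $A_2$ has no zero on the torus $|X_j|=e^{-u_j/c}$. By condition (2), neither does
\[
P=\big(\e(-\sigma\langle\varphi,\gamma\rangle)A_2-A_1\big)\big|_{\tau=\xi}.
\]
So the Laurent series of $1/P$ converges absolutely on this torus. Truncating it, we obtain a Laurent polynomial $U$ with
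\begin{equation}\label{dominant}
UP=1-\sum_kp_kX^k,\qquad\sum_k|p_k|\,e^{-\langle k,u\rangle/c}<1.
\end{equation}

Write $UA_1=\sum a_{1,k}X^k$ and $UA_2=\sum a_{2,k}X^k$, with coefficients depending on $\tau$. Multiply \eqref{termrel} by $U(q^\beta)q^{\langle m_L,\beta\rangle}$ and sum over $\beta$. The result is the finite relation
\[
\sum_k\big(a_{2,k}\,q^{-c\langle m_L+k,\gamma\rangle}-a_{1,k}\big)F_{m_L+k}=0.
\]
Since $q^c=\e(z)$, its coefficients converge to those of $UP$ as $L\to\infty$. Dividing by $F_{m_L}$ and using \eqref{ratio}, we get $1\le\sum_k|p_k|e^{-\langle k,u\rangle/c}$. This contradicts \eqref{dominant}.
\end{proof}

\subsection{The lower bound}
We now recover a term of nearly maximal size from the shifts. Since $q$ is close to a primitive $L$-th root of unity, Fourier inversion does not separate $\beta$ from $\beta+Lk$. The hypotheses below ensure that these other terms are negligible.

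Let $v_0\in\cC$ satisfy $f_\sigma(v_0)=M$. Since $\cC$ has nonempty interior, we can choose $\beta_*\in\cP$ within a bounded distance of $Lv_0$. A \emph{window} is a bounded open set $\Omega\subset\R^d$ with $\Omega+\Z^d=\R^d$.

\begin{proposition}\label{lower}
Let $\Omega$ be a window. Suppose that for each $k\in\Z^d\setminus\{0\}$ with $v_0+k\in\cC$ there is a number $g(k)$, independent of $y_0$, such that
\begin{enumerate}
\item[(i)] $\log|t_\beta/t_{\beta_*}|\le-\pi y\,g(k)+O(\log L)$ for $\beta=L(v_0+k)+O(L^{2/3})$;
\item[(ii)] $g(k)+2\langle\varphi,k\rangle>0$ for all $\varphi\in\Omega$.
\end{enumerate}
If $y_0$ is large enough, then
\[
\max_{m\in L\Omega}\log|F_m|\ge\frac{LM}{2\pi c}-O(y).
\]
\end{proposition}

\begin{proof}
The function $f_\sigma$ has modulus of continuity $O(t\log(1/t))$. So \eqref{crude} gives $\log|t_{\beta_*}|=LM/(2\pi c)+O(y)$, and \eqref{apriori} gives
\begin{equation}\label{compare}
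|t_\beta|\le e^{O(y)-c_1y|\beta/L|^2}\,|t_{\beta_*}|.
\end{equation}
Let $\beta_0$ maximize $|t_\beta|(1+|\beta-\beta_*|/\sqrt L)^{-K}$. If the constant $K$ is large in terms of $y_0$, then \eqref{compare} forces $|\beta_0-\beta_*|\le L^{2/3}$. Moreover
\begin{equation}\label{peak}
|t_{\beta_0}|\ge|t_{\beta_*}|,\qquad|t_{\beta_0+j}|\le(1+|j|)^K|t_{\beta_0}|\quad(j\in\Z^d).
\end{equation}

Choose a smooth function $w$ with compact support in $\Omega$ such that $\sum_{k\in\Z^d}w(\varphi+k)=1$. Then
\begin{equation}\label{inversion}
L^{-d}\sum_mw(m/L)\,q^{-\langle m,\beta_0\rangle}F_m=\sum_jW(j)\,t_{\beta_0+j},
\end{equation}
where $W(j)=L^{-d}\sum_mw(m/L)q^{\langle m,j\rangle}$. Note that $W(0)=1$.

We have $\re\tau=p/L$, where the integer $p=(bL+\sigma)/c$ satisfies $pc\equiv\sigma\pmod L$. Given $j$, let $j'$ be a shortest vector congruent to $pj$ modulo $L$. Then $j=\sigma cj'+Lk$ for some $k\in\Z^d$, and
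\[
W(j)=L^{-d}\sum_mw_j(m/L)\,\e(\langle m,j'\rangle/L),\qquad w_j(\varphi)=w(\varphi)e^{-2\pi y\langle\varphi,j\rangle/L}.
\]
For a smooth $\psi$ with compact support in $\Omega$, and $j'\ne0$, summation by parts gives
\begin{equation}\label{parts}
\Big|L^{-d}\sum_m\psi(m/L)\,\e(\langle m,j'\rangle/L)\Big|\le C_n\|\psi\|_{C^n}|j'|^{-n}\qquad(n\ge0).
\end{equation}
We show that the terms $j\ne0$ in \eqref{inversion} contribute $o(|t_{\beta_0}|)$. There are four ranges.

\emph{Range 1: $|j|>R_0L$.} Here $|W(j)|\le e^{O(y|j|/L)}$. By \eqref{compare}, we can fix $R_0$, independently of $y_0$, so that the contribution is $O(L^de^{-y}|t_{\beta_0}|)$. This is negligible for $y_0>d$. From now on $|j|\le R_0L$.

\emph{Range 2: $|j'|>L^{2/3}$.} There are $O(L^d)$ terms. By \eqref{compare} and \eqref{parts}, each is at most $C'_ny^ne^{O(y)}L^{-2n/3}|t_{\beta_0}|$, where the constant in $O(y)$ does not depend on $n$. We take $n$ large in terms of $y_0$.

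\emph{Range 3: $|j'|\le L^{2/3}$ and $k\ne0$.} Here $|k|\le R_0+1$ and $\beta_0+j=L(v_0+k)+O(L^{2/3})$. If $v_0+k\notin\cC$, the terms vanish for large $L$. Otherwise, (i), (ii) and the trivial bound for $W(j)$ show that each term is at most $e^{-\delta y+O(\log L)}|t_{\beta_0}|$, with $\delta>0$ independent of $y_0$. The total is negligible when $y_0$ is large.

\emph{Range 4: $0<|j'|\le L^{2/3}$ and $k=0$.} The sum defining $W(j)$ vanishes if $w_j$ is replaced by $w$, because the translates of $w$ add up to $1$. Since $|j|=c|j'|$, we have $\|w_j-w\|_{C^n}\le C'_nyL^{-1/3}$. Apply \eqref{parts} to $w_j-w$ with $n>K+d$, and use \eqref{peak}. The contribution is at most a constant times $yL^{-1/3}|t_{\beta_0}|$.

Thus the right side of \eqref{inversion} has modulus at least $|t_{\beta_*}|/2$. The left side is at most $e^{O(y)}\max_{m\in L\Omega}|F_m|$.
\end{proof}

Comparing the two propositions, and using $M\ge V$, we obtain our basic inequality.

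\begin{corollary}\label{key}
Let $H$ satisfy the hypothesis of Proposition \ref{upper}. Let $\Omega$ be a window in the domain of $H$ that satisfies the hypotheses of Proposition \ref{lower}. Then
\[
V\le2\pi\sup_\Omega H.
\]
When $d=1$, the function $H$ may be glued from weights on the two half-lines.
\end{corollary}

\section{Bounds on the level}\label{secproofs}
In this section, we prove the theorems of the introduction. Each proof consists of choosing a weight and a window.

\subsection{Positive families}
For an absolute bound, the number $g(k)$ must not depend on the Pochhammer symbols. The maximum principle shows that their contribution has a favorable sign.

\begin{lemma}\label{sign}
For a positive family, choose $v_0\in[0,1)^d$ with $f_\sigma(v_0)=M$. Then condition (i) of Proposition \ref{lower} holds with $g(k)=B(k,k)$.
\end{lemma}

\begin{proof}
Put $\theta_0=2\pi\sigma v_0$. We first show that $\Phi$ extends holomorphically near $e^{i\theta_0}$. By the relation $\Li_2(Z^a)=a\sum_{\zeta^a=1}\Li_2(\zeta Z)$, the function $\Phi$ is a constant plus an integer combination of functions $\Li_2(\omega Y^\rho)$. Here $|\omega|=1$, and $\rho$ is primitive with nonnegative entries. Let $n_\rho$ be the coefficient of the term with $\omega e^{i\rho(\theta_0)}=1$. We must show that every $n_\rho$ is zero.

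Near $x=0$, the function $f(\theta_0+x)$ is the sum of a real analytic function and the odd function
\[
S(x)=-\sum_\rho n_\rho\,\rho(x)\log|\rho(x)|.
\]
So the two differences $f(\theta_0\pm x)-f(\theta_0)$ have sum $O(|x|^2)$. They have the same sign, since $\theta_0$ is an extremum. Hence each is $O(|x|^2)$, and $S$ is linear up to $O(|x|^2)$. Now $S(tx)=tS(x)-t\log t\sum_\rho n_\rho\rho(x)$ for $t>0$. Letting $t\to0$, we find that $\sum_\rho n_\rho\rho=0$ and that $S$ is linear. But if $n_\rho\ne0$, then $S$ is not differentiable at a general point of $\ker\rho$. So all $n_\rho$ vanish.

Put $P(\theta,x)=\sigma\im\Phi(e^{i\theta-x})$ for $x\in\R_{\ge0}^d$. Then $P(2\pi\sigma v,0)=f_\sigma(v)$. The function $\Phi$ is holomorphic on the unit polydisc and continuous on its closure, so $P\le M$. As $P(\theta_0,0)=M$, the vector $\nu=-\nabla_xP(\theta_0,0)$ has nonnegative entries.

We have $v_0+k\in\cC$ exactly when $k\in\Z_{\ge0}^d$. For $v=\beta/L=v_0+k+O(L^{-1/3})$, the first term of \eqref{fine} is
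\[
\frac L{2\pi c}P\Big(2\pi\sigma v,\frac{2\pi cy}Lv\Big)=\frac L{2\pi c}f_\sigma(v)-y\langle\nu,v_0+k\rangle+o(1).
\]
The second term is independent of $k$, up to $o(1)$. Comparing with $\beta_*$, we obtain
\[
\log|t_\beta/t_{\beta_*}|\le-y\langle\nu,k\rangle-\pi y\big(2B(v_0,k)+B(k,k)\big)+O(\log L).
\]
Both $\langle\nu,k\rangle$ and $B(v_0,k)$ are nonnegative.
\end{proof}

So for a positive family, Corollary \ref{key} applies to every window such that
\begin{equation}\label{window}
B(k,k)+2\langle\varphi,k\rangle>0\qquad\text{for all }\varphi\in\Omega,\ k\in\Z_{\ge0}^d\setminus\{0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The first alternative says that the family is balanced. Assume that it is not, and choose a cusp with $V\ge\pi/4$. Put $a=\sqrt l$ and $a'=\sqrt{|l+r-s|}$, and suppose that $a+a'>4\sqrt2$. After shifting $Q$, we may assume that $F_m$ is tame for $m\le0$. If $a'\ne0$, then all $F_m$ are tame by \eqref{rec}.

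Let $t>\sqrt{2V/\pi}$. Put $H(\varphi)=t|\varphi|/a$ for $\varphi\le0$. If $a'\ne0$, put $H(\varphi)=t\varphi/a'$ for $\varphi\ge0$. In both cases $|\kappa(-H')|=t^2$, so these are weights by Proposition \ref{bethe}. For small $\epsilon>0$, take
\[
\Omega=\Big(-\frac a{a+a'}-\epsilon,\ \frac{a'}{a+a'}\Big).
\]
Condition \eqref{window} holds because $l\ge a>2a/(a+a')$. Apply Corollary \ref{key}, and let $\epsilon\to0$ and $t\to\sqrt{2V/\pi}$. We get
\[
V\le\frac{2\pi\sqrt{2V/\pi}}{a+a'},\qquad\text{that is,}\qquad(a+a')^2\le\frac{8\pi}V\le32.
\]
This is a contradiction.
\end{proof}

\begin{proposition}\label{trace}
Consider a positive family with all shifts tame and with $B_{jj}\ge2$ for all $j$. Let $B_1$ be positive definite, with $\kappa(v)\ge B_1(v,v)$ for all $v$. Then $\tr B_1^{-1}\ge V/(2\pi)$ at every cusp.
\end{proposition}

\begin{proof}
Put $\|\varphi\|^2=B_1^{-1}(\varphi,\varphi)$ and $H(\varphi)=t\|\varphi\|$, where $t>\sqrt{2V/\pi}$. Then $B_1(\nabla H,\nabla H)=t^2$, so $H$ is a weight. Let
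\[
\Omega=\big\{\varphi\in(-1,1)^d:\ \|\varphi\|^2<\tfrac14\tr B_1^{-1}+\epsilon\big\}.
\]
To see that this is a window, round the coordinates of any $\varphi\in\R^d$ up or down at random, independently and without bias. The resulting $k\in\Z^d$ has $\varphi-k\in(-1,1)^d$, and the expected value of $\|\varphi-k\|^2$ is at most $\frac14\tr B_1^{-1}$. Condition \eqref{window} holds because $B(k,k)\ge2\sum k_j$. In the limit, Corollary \ref{key} gives $V\le\pi\sqrt{2V/\pi}\,(\tr B_1^{-1})^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
If $\tr B_1^{-1}<\frac18$, then $B_{jj}\ge(B_1)_{jj}\ge1/(B_1^{-1})_{jj}>8$. Propositions \ref{trace} and \ref{volume} then give $\tr B_1^{-1}\ge\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nahm}]
We may assume that $B_1=B-\mathrm{Id}$ is positive definite, so that $B_{jj}\ge2$. We have $\kappa(v)\ge B_1(v,v)$ and $V=dG$. By Proposition \ref{trace}, the harmonic mean of the eigenvalues of $B_1$ is at most $2\pi/G<6.2$.
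\end{proof}

\subsection{The point and the projective line}
For these two targets we replace Proposition \ref{bethe} by a direct estimate.

\begin{proof}[Proof of Theorem \ref{small}]
For the point, levels 1 and 2 occur by Example \ref{examples}(1) and (2). For $\mathbb P^1$, level 1 is realized by the even shifts in Example \ref{examples}(4), read in base $q^2$. Level 2 is realized by Euler's identity $\sum q^{n^2+mn}/(q^2;q^2)_n=(-q^{m+1};q^2)_\infty$.

Now let $l\ge3$, and suppose that all shifts are tame. Choose a cusp at which the $\omega_i$ are equal to a common value $\omega$. For $s=2$ this is one congruence on $(c,b)$, which has a primitive solution with $c>0$. Then $V=sG$. In the variable $Z=\omega Y$, the Bethe equation for $\gamma=1$ is
\[
(1-Z)^s=\zeta Z^l,
\]
where $\zeta$ is $\e(\sigma\varphi)$ times a constant of modulus $1$. We use the following constants.
\[
\begin{array}{c|cccc|cc}
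s&a_-&a_0&a_+&\ell_0&\ell_-&\ell_+\\\hline
1&0.3823&0.2624&0.2813&3.10&2.650&3.635\\
2&0.5625&0.7420&0.7646&1.65&3.605&2.680
\end{array}
\]

We claim that every root satisfies $-a_-<\log|Z|<a_+$, and that $\log|Z|<a_0$ unless $\zeta$ lies in a fixed arc of length less than $\ell_0$. In the verification, pairs of numbers refer to $s=1$ and $s=2$. Put $x=|Z|$. If $x<1$, then $x^3\ge(1-x)^s$, so $x>0.6823$ or $0.5698$. If $x>1$, then $x^3\le(1+x)^s$, so $x<1.3248$ or $2.148$. This proves the first part.

Suppose that $\log x\ge a_0$, so that $x>1.3$ or $2.1$. Then $x^4>(1+x)^s$, which forces $l=3$. Write $Z=-xe^{i\psi}$ with $|\psi|\le\pi$. Taking absolute values in the equation gives
\[
\cos\psi=\frac{x^{6/s}-x^2-1}{2x}.
\]
The right side increases with $x$, so $|\psi|<0.61$ or $0.411$. The argument of $1+xe^{i\psi}$ lies between $\psi/2$ and $\psi$. Hence $|\arg(-\zeta)|\le(3-s/2)|\psi|$, which is less than $1.525$ or $0.822$. The claim follows.

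Put $H(\varphi)=a_-|\varphi|$ for $\varphi\le0$. For $\varphi\ge0$, let $H(0)=0$, and let $H'$ be continuous with values in $[a_0,a_+]$. We take $H'=a_+$ when $\zeta$ lies in the exceptional arc, and $H'=a_0$ when $\zeta$ lies outside a slightly larger arc of length $\ell_0$. By the claim, these are weights. Since $\ell_-+\ell_+=6.285>2\pi$, the interval $\Omega=(-\ell_-/2\pi,\ \ell_+/2\pi)$ is a window. It satisfies \eqref{window} because $l\ge3$. Corollary \ref{key} gives
\[
sG\le\max\big(a_-\ell_-,\ a_0\ell_++(a_+-a_0)\ell_0\big)<1.014\,s.
\]
This contradicts $G>1.0149$.
\end{proof}

\subsection{Toric varieties}
For a general family Lemma \ref{sign} is not available. We compensate by moving the window away from the origin.

\begin{proof}[Proof of Theorem \ref{toric}]
By Lemma \ref{balanced}, (2) implies (3) and (3) implies (1). If $X$ is projective, its charges lie in an open half-space. Choosing the primitive forms $\rho$ in this half-space, we see that each $D_\rho$ is effective and nonzero. So no specialization is balanced.

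It remains to show that (1) implies (2) for large $l$. Suppose that an admissible specialization has all shifts tame and is not balanced. Choose a cusp with $V\ge\pi/4$. We call a constant \emph{uniform} if it depends only on the charges, on $B_R$, and on the finite list of possible cones $\cC$.

Take a coset of $\Z^d$ on which $f_\sigma=M$. Let $v_0$ minimize $B_R(v,v)$ among the points of this coset in $\cC$. Since $\cC$ contains a translate of the unit cube, $|v_0|$ is uniformly bounded. For $k\ne0$ with $v_0+k\in\cC$, we have
\[
\Delta(k):=2B_R(v_0,k)+B_R(k,k)\ge0.
\]
By \eqref{crude} and \eqref{kappa}, condition (i) of Proposition \ref{lower} holds with $g(k)=l\Delta(k)-C_2|k|^2$ for a uniform constant $C_2$.

Let $\Omega=-TB_Rv_0+(-1,1)^d$, where $T>0$. For $l\ge T$ and $\varphi\in\Omega$,
\begin{align*}
g(k)+2\langle\varphi,k\rangle&\ge T\Delta(k)-2TB_R(v_0,k)-C_2|k|^2-2\sum_j|k_j|\\
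&=TB_R(k,k)-C_2|k|^2-2\sum_j|k_j|.
\end{align*}
We fix a uniform $T$ for which this is positive for all $k\ne0$. Then condition (ii) holds, and $\Omega$ lies in a ball about the origin of uniform radius $C_3$.

Choose $0<\delta<1/(8C_3)$ and put $H(\varphi)=\delta|\varphi|$. Since $B_R$ is positive definite and $V\le NG$, there is a uniform $l_0\ge T$ such that $\kappa(u)>2V/\pi$ whenever $l>l_0$ and $|u|=\delta$. For such $l$, the function $H$ is a weight by Proposition \ref{bethe}. Corollary \ref{key} gives
\[
\pi/4\le V\le2\pi\delta C_3<\pi/4,
\]
which is a contradiction.
\end{proof}

\end{document}
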